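\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bK}{\mathbb{K}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Range}{Range}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title{Multilevel methods of linear complexity for metric-perturbed\\ problems with arbitrary interface coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study elliptic problems coupled by a strongly weighted semidefinite term. Budi\v{s}a, Hu, Kuchta, Mardal and Zikatanov proved uniform two-level convergence under a kernel condition and a stability condition, and verified the latter when each interface unknown is tied to its nearest bulk node. We show that stability alone is necessary and sufficient, with the exact constant, and that their method loses uniformity on staggered meshes. We then construct a multilevel preconditioner for every local semidefinite coupling on an interface of positive codimension, with non-matching quasi-uniform meshes. Its condition number is at most that of BPX for the uncoupled problem. It is therefore bounded independently of the mesh size, the number of levels, the coupling and the contrast between the subdomains. Setup and application both take $O(N)$ operations for $N$ unknowns. The result covers the 3D-1D EMI model uniformly in the radius, and extends to the EMI model with any number of separated cells.
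\end{abstract}

\noindent\textbf{Key words.} multilevel method, preconditioning, coupled problems, non-matching meshes, nested dissection

\noindent\textbf{MSC codes.} 65F08, 65N55, 65F50

\section{Introduction}\label{sec:intro}

This paper is about fast solvers for finite element systems
\begin{equation}\label{eq:abstract}
(A_1+\gamma A_0)v=f .
\end{equation}
The matrix $A_1$ collects uncoupled elliptic operators. The \emph{metric term} $A_0$ is semidefinite and penalizes the mismatch $p-\sigma u$ between an interface unknown $p$ and a restriction $\sigma u$ of a bulk unknown. Such systems arise in models of excitable tissue and of perfusion, where $\gamma$ can be very large and the meshes need not match. One would like a preconditioner whose condition number does not depend on $\gamma$, $\sigma$ or the mesh size $h$, and whose cost is proportional to the number $N$ of unknowns.

Robust subspace correction for \eqref{eq:abstract} goes back to Sch\"oberl \cite{Schoberl} and to Lee, Wu, Xu and Zikatanov \cite{LWXZ}; see \cite{LeePark} for nonlinear problems. The closest earlier work is by Budi\v{s}a, Hu, Kuchta, Mardal and Zikatanov \cite{BHKMZ}. They combine aggregation with a Schwarz smoother and prove a uniform bound under two sufficient conditions. Their theory has two levels, and their verification of stability replaces $\sigma$ by evaluation at the nearest node. Bhattacharjee \cite{Bhat} recently showed that on a \emph{fixed} space, kernel conditions characterize boundedness in the penalty weights. That result does not give uniformity in $h$.

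Other approaches include BDDC for the EMI model, with a polylogarithmic bound \cite{Huynh}, and two-level methods on fitted meshes, with constants that depend on the coupling \cite{HMM}. Block preconditioners for 3D-1D problems with multipliers are studied in \cite{Dimola}. Spectral coarse spaces \cite{EGLW} give robust two-level bounds but no bound on the total work. Solvers of nearly linear cost exist for graph Laplacians \cite{ST}, but a general $\sigma$ does not produce such a matrix.

We prove the following.
\begin{enumerate}[(i)]
\item The worst stability constant over all $\gamma$ \emph{equals} the best constant of a single linear splitting that is stable in both forms (Theorem~\ref{thm:exact}).
\item On staggered 3D-1D meshes the method of \cite{BHKMZ} can have condition number $\gtrsim\min\{\gamma,h^{-2}\}$ (Proposition~\ref{prop:counter}). Its analysis therefore cannot be extended to general $\sigma$.
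\item For every local semidefinite coupling of positive codimension there is a multilevel preconditioner of cost $O(N)$ whose condition number is at most that for the uncoupled problem (Theorem~\ref{thm:main}). No inf-sup condition and no knowledge of $\Ker A_0$ is needed. For separated cells, the bounds are also uniform in the number of cells (Theorem~\ref{thm:cells}).
\end{enumerate}
To our knowledge, (iii) is the first uniform bound at linear cost in this generality.

The ingredients of (iii) are classical. We use BPX \cite{BPX,Oswald} on auxiliary grids \cite{Xu96}, written as a generating system \cite{Griebel}, together with nested dissection \cite{George,LRT,MTTV}. Exact treatment of a lower-dimensional perturbation appears in capacitance matrix methods \cite{BDGG} and in unfitted multigrid \cite{LGR}. Graded coarse spaces appear in \cite{BJNN}, and a direct solver on two-dimensional boundary-graded meshes in \cite{KM}. Our step is to add the metric term to the BPX norm, and to show that the resulting system can be solved exactly at linear cost.

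Section~\ref{sec:examples} recalls the models. Section~\ref{sec:two} proves (i) and (ii), and Section~\ref{sec:multi} proves the main result. We return to the models in Section~\ref{sec:impl} and list the open cases in Section~\ref{sec:concl}.

\section{Motivating examples}\label{sec:examples}

We consider the three models of \cite{BHKMZ} and describe each by its energy. We write $a(v)$ for $a(v,v)$, and similarly for other forms and symmetric matrices.

\subsection{Bidomain model}
Both potentials live on the same domain $\Omega$, and
\begin{equation}\label{eq:bidomain}
a(v)=\alpha_e|u|_{H^1(\Omega)}^2+\alpha_i|p|_{H^1(\Omega)}^2+\gamma\|p-\sigma u\|_{L^2(\Omega)}^2 .
\end{equation}
Here $\sigma$ transfers $u$ to the mesh of $p$, and $\gamma$ is proportional to the inverse time step.

\subsection{EMI model}
The extracellular-membrane-intracellular model resolves cells $\omega_1,\dots,\omega_M$ and the space $\Omega_e$ around them:
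\begin{equation}\label{eq:emi}
a(v)=\alpha_e|u_e|^2_{H^1(\Omega_e)}+\sum_{k=1}^M\Big(\alpha_k|u_k|^2_{H^1(\omega_k)}+\gamma\|u_k-\sigma u_e\|^2_{L^2(\partial\omega_k)}\Big).
\end{equation}
On non-matching meshes, $\sigma$ may be the exact trace or a local interpolant of it.

\subsection{Reduced 3D-1D EMI model}
A slender cell of radius $\rho$ is replaced by its centerline $\Gamma$ \cite{LZ}. Let $\Pi_\rho u(\xi)$ be the mean of $u$ over the circle of radius $\rho$ about $\xi\in\Gamma$ in the normal plane, with $\Pi_0u(\xi)=u(\xi)$. For a quadrature rule on $\Gamma$ with points $\xi$ and weights $m_\xi\ge0$,
\begin{equation}\label{eq:3d1d}
a(v)=\alpha_e|u|^2_{H^1(\Omega)}+\int_\Gamma\beta|p'|^2+\gamma\sum_\xi m_\xi\big(p(\xi)-\Pi_\rho u(\xi)\big)^2 .
\end{equation}
Physically $\beta=\alpha_i\pi\rho^2$, but we allow any $\beta\ge0$.

\section{Two-level methods for metric-perturbed coupled problems}\label{sec:two}

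\subsection{Preliminaries}
Let $A_1,A_0$ be symmetric positive semidefinite matrices on $V=\RR^N$. Put $A_\gamma=A_1+\gamma A_0$, and fix $\gamma_0\ge0$ such that $A_{\gamma_0}$ is definite. Let $V=\sum_{j=0}^JV_j$, where $V_0$ may be a coarse space, and let $B_\gamma$ be the additive preconditioner with exact solves on the $V_j$. It is standard \cite{Xu92} that
\begin{equation}\label{eq:K}
K(\gamma):=\frac1{\lambda_{\min}(B_\gamma A_\gamma)}=\max_{v\neq0}\ \min_{\sum v_j=v,\ v_j\in V_j}\frac{\sum_jA_\gamma(v_j)}{A_\gamma(v)} .
\end{equation}
Also $1\le\lambda_{\max}(B_\gamma A_\gamma)\le n_c$ if the subspaces fall into $n_c$ families of mutually $A_\gamma$-orthogonal ones. So $K(\gamma)$ determines the condition number up to the factor $n_c$.

The main theorem of \cite[Section~3.2]{BHKMZ} bounds $K(\gamma)$ by twice a sum of three stability quotients, under two conditions:
\begin{enumerate}[(I)]
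\item $\Ker A_0=\sum_j(V_j\cap\Ker A_0)$;
\item every $v$ has a splitting that is stable in both $A_1$ and $A_0$.
\end{enumerate}

\subsection{Stable decomposition condition}

The optimal splitting in \eqref{eq:K} depends on $\gamma$. Nevertheless, nothing is lost by using one splitting for all $\gamma$.

\begin{theorem}\label{thm:exact}
For $C>0$ the following are equivalent.
\begin{enumerate}[(a)]
\item $K(\gamma)\le C$ for all $\gamma\ge\gamma_0$.
\item There are linear maps $E_j:V\to V_j$ with $\sum_jE_j=I$ such that, for all $v\in V$,
\begin{equation}\label{eq:stable}
\sum_jA_{\gamma_0}(E_jv)\le C\,A_{\gamma_0}(v),\qquad \sum_jA_0(E_jv)\le C\,A_0(v).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
To obtain (a) from (b), add $\gamma-\gamma_0$ times the second inequality to the first.

Assume (a) and fix $\gamma_1>\gamma_0$. Let $\mathcal E$ be the affine space of tuples $E=(E_j)$ of linear maps $E_j:V\to V_j$ with $\sum_jE_j=I$. The matrix
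\[
G_\gamma(E)=\sum_jE_j^TA_\gamma E_j-CA_\gamma
\]
is affine in $\gamma$. Let $\mathcal Y$ be the compact convex set of pairs $Y=(Y_0,Y_1)$ of positive semidefinite matrices with $\tr(Y_0+Y_1)=1$. The function
\[
\Phi(E,Y)=\tr\big(Y_0G_{\gamma_0}(E)\big)+\tr\big(Y_1G_{\gamma_1}(E)\big)
\]
is continuous, convex in $E$ and linear in $Y$. By the minimax theorem \cite{Sion},
\begin{equation}\label{eq:minimax}
\inf_{E\in\mathcal E}\ \max_{i=0,1}\lambda_{\max}\big(G_{\gamma_i}(E)\big)=\inf_{E\in\mathcal E}\max_{Y\in\mathcal Y}\Phi=\max_{Y\in\mathcal Y}\inf_{E\in\mathcal E}\Phi .
\end{equation}

Fix $Y$ and write $Y_0+Y_1=UU^T$ with $U$ of full column rank. Then $Y_1=UTU^T$ with $0\preceq T\preceq I$. Diagonalizing $T$ gives linearly independent vectors $z_k$ and numbers $t_k\in[0,1]$ with
\[
Y_0=\sum_k(1-t_k)z_kz_k^T,\qquad Y_1=\sum_kt_kz_kz_k^T .
\]
Hence $\Phi(E,Y)=\sum_kz_k^TG_{\eta_k}(E)z_k$, where $\eta_k=(1-t_k)\gamma_0+t_k\gamma_1$. Since the $z_k$ are independent, we can choose $E\in\mathcal E$ so that, for every $k$, $(E_jz_k)_j$ is the optimal splitting of $z_k$ in \eqref{eq:K} with $\gamma=\eta_k$. By (a), every term of the sum is then nonpositive. Thus the value in \eqref{eq:minimax} is at most zero.

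Because $A_{\gamma_0}$ is definite, the infimum on the left is attained, and $G_{\gamma_0}(E)\preceq0$ confines the minimizer to a compact set independent of $\gamma_1$. Divide $G_{\gamma_1}(E)\preceq0$ by $\gamma_1$ and let $\gamma_1\to\infty$ along a sequence for which the minimizers converge. The limit satisfies \eqref{eq:stable}.
\end{proof}

Take $\gamma_0=0$ and $n_c$ bounded. Then (II) with a mesh-independent constant is necessary and sufficient for robustness in both $h$ and $\gamma$. Condition (I) follows from it by taking $v\in\Ker A_0$. The implication from (b) to (a) is classical \cite{Hackbusch}, and its converse fails for three independent penalties \cite{Bhat}. In the language of interpolation theory, the theorem concerns quotient couples \cite{Janson}, and it is close in spirit to Ameur's exact theorem for Hilbert couples \cite{Ameur}.

\subsection{Nodal patches on non-matching meshes}

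Let $\Omega=(0,1)^d$, $d\in\{2,3\}$, carry a uniform triangulation with $h=1/n$, where $n\ge4$ is even. Use $\mathbb P_1$ elements with $u=0$ on the face $x_d=0$. Let $u_0,\dots,u_n$ be the nodal values on the mesh line $x_2=\dots=x_d=\frac12$. Place the interface unknowns $p_1,\dots,p_n$ at the midpoints between these nodes, and let $\sigma$ be interpolation:
\[
a(v)=|u|_{H^1(\Omega)}^2+\frac\beta h\sum_{i=1}^{n-1}(p_{i+1}-p_i)^2+\gamma h\sum_{i=1}^nr_i^2,\qquad r_i=p_i-\frac{u_{i-1}+u_i}2 .
\]
In the method of \cite{BHKMZ}, each patch is spanned by one bulk basis function and the interface basis functions to which $\sigma$ links it. These patches satisfy (I). Each interface node is aggregated with a nearest bulk node, so that
\begin{equation}\label{eq:agg}
p_i=u_{j(i)}\quad\text{on }V_0,\qquad\text{for some fixed }j(i)\in\{i-1,i\}.
\end{equation}

\begin{proposition}\label{prop:counter}
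For these patches, any coarse space satisfying \eqref{eq:agg}, and all $\beta,\gamma>0$,
\[
\kappa(B_\gamma A_\gamma)\gtrsim\min\{\beta h^{1-d},\ \gamma h^{3-d}\}.
\]
\end{proposition}

\begin{proof}
Let $\ell^Tv=\sum_{i=1}^n(-1)^i(u_i-u_{i-1})$. The vector with $u_j=(-1)^j$ on the line and all other entries zero has $\ell^Tv=2n$ and $a(v)\lesssim nh^{d-2}$. Hence $\ell^TA_\gamma^{-1}\ell\gtrsim nh^{2-d}$.

On $V_0$ we have $|u_i-u_{i-1}|=2|r_i|$, so $(\ell^Tv)^2\le4n\,a(v)/(\gamma h)$. On the patch of $u_j$ we have $|\ell^Tv|\le2|u_j|$, and $u_j=2(p_i-r_i)$ for an adjacent $i$. There $p$ has at most two nonzero entries, so $p_i^2\le2h\,a(v)/\beta$. This gives $(\ell^Tv)^2\lesssim(h/\beta+1/(\gamma h))\,a(v)$. On the patches off the line, $\ell$ vanishes. Therefore
\[
\ell^TB_\gamma\ell=\sum_j\max_{0\ne v\in V_j}\frac{(\ell^Tv)^2}{a(v)}\lesssim n\Big(\frac h\beta+\frac1{\gamma h}\Big).
\]
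It follows that $\lambda_{\min}(B_\gamma A_\gamma)\lesssim h^{d-1}/\beta+h^{d-3}/\gamma$, while $\lambda_{\max}(B_\gamma A_\gamma)\ge1$.
\end{proof}

For $d=3$, $\beta=1$ and $\gamma\ge h^{-2}$, this lower bound has the order of the condition number of the unpreconditioned Laplacian. It does not contradict \cite{BHKMZ}, where stability is verified for the nearest-node form. The cause is an oscillating mode in $\Ker\sigma$ that runs along the whole interface.

\section{A multilevel method for arbitrary interface coupling}\label{sec:multi}

\subsection{Preliminaries}

Let $d\in\{2,3\}$, and measure distances in the maximum norm. Let $\Omega^1,\dots,\Omega^m\subset(0,1)^d$ be connected Lipschitz polytopes with $|\Omega^1|\eqsim1$. Each has its own shape-regular quasi-uniform simplicial mesh of size $h$, with $\mathbb P_1$ space $U^\mu$. The meshes are otherwise unrelated. On $V=U^1\times\dots\times U^m\times V_\Gamma$, where $V_\Gamma$ holds any further unknowns, consider
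\begin{equation}\label{eq:general}
a(v)=a_b(v)+c(v),\qquad a_b(v)=\sum_\mu\alpha_\mu|u^\mu|^2_{H^1(\Omega^\mu)},\qquad\alpha_\mu>0 .
\end{equation}
Here $c$ is any symmetric positive semidefinite form. It contains the metric term and the elliptic operator on the interface, if there is one. Let $A$ and $C$ be the matrices of $a$ and $c$. Dirichlet conditions are treated in Remark~\ref{rem:dirichlet}.

Matrices may now be singular. For a semidefinite matrix $G$ and $g\in\Range G$, let $G^{-1}g$ be the solution obtained by symmetric elimination with zero pivots skipped. Then $g^TG^{-1}g=\max_x(2g^Tx-G(x))$. We define $\kappa(BA)$ as the ratio of the extreme values of $f^TBf/f^TA^{-1}f$ on $\Range A$. This ratio governs the conjugate gradient method. Costs are counted in exact arithmetic operations.

The next definition is needed only for the cost. Each unknown is given a position, which for a bulk unknown is its node.

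\begin{definition}\label{def:local}
Let $s\in\{1,2\}$. The form $c$ is \emph{$s$-dimensional} if the following hold for some set $Z\subset[0,1]^d$ and constant $\Lambda\ge2$.
\begin{enumerate}[(C1)]
\item $c(v)=\min_y\tilde c(v,y)$, where $y$ is a possibly empty vector of auxiliary unknowns. The form $\tilde c$ is semidefinite, and its matrix links only unknowns at distance at most $\Lambda h$.
\item The unknowns of $V_\Gamma$, the auxiliary unknowns and the bulk unknowns on which $\tilde c$ depends lie within $\Lambda h$ of $Z$. Any cube of side $h$ contains at most $\Lambda$ of them.
\item For $h\le\delta\le r$, the part of $Z$ in any cube of side $r$ can be covered by $\Lambda(r/\delta)^s$ cubes of side $\delta$.
\end{enumerate}
\end{definition}

The definition says nothing about the sizes or signs of the matrix entries.

\paragraph{The hierarchy.}
Fix one bulk domain and drop the index $\mu$. Enclose $\Omega$ in a cube $Q$ of side $2^Lh\eqsim\operatorname{diam}\Omega$, with $L\ge1$, and put $h_l=2^{L-l}h$. Let $W_{-1}$ be the constants. For $0\le l<L$, let $W_l$ be the $\mathbb P_1$ spaces on the nested uniform triangulations of $Q$ with spacing $h_l$. Let $W_L=U$, and let $P_l:W_{l-1}\to W_l$ be nodal interpolation. The rows of $P_l$ sum to one.

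For $x=(x_{-1},\dots,x_L)$ with $x_l\in W_l$, define
\begin{equation}\label{eq:cumul}
w_{-1}=x_{-1},\qquad w_l=P_lw_{l-1}+x_l,\qquad Fx=w_L,\qquad D(x)=\alpha\sum_{l=0}^Lh_l^{d-2}|x_l|^2,
\end{equation}
where $|x_l|$ is the Euclidean norm of the nodal values. Let $X$ be the product of these coefficient spaces over all bulk domains, times $V_\Gamma$. On $V_\Gamma$, let $F=I$ and $D=0$. Then $F:X\to V$ is onto and $D$ is diagonal.

Every $u\in H^1(\Omega)$ has an extension $\tilde u$ to $Q$ with $|\tilde u|_{H^1(Q)}\le C_{\rm ext}|u|_{H^1(\Omega)}$, and $C_{\rm ext}$ is invariant under dilation. The following standard fact is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:bpx}
There are $\lambda_\pm>0$, depending only on $d$, the mesh regularity and the extension constants, such that
\[
\lambda_-a_b(v)\le\min_{Fx=v}D(x)\le\lambda_+a_b(v)\qquad\text{for all }v\in V .
\]
\end{lemma}

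Take the best constants, and multiply $D$ by a constant so that $\lambda_-\le1\le\lambda_+$. Then $\kappa_0=\lambda_+/\lambda_-$ is the condition number of BPX for the uncoupled problem. From now on, hidden constants depend only on $d$, $\Lambda$, the mesh regularity and the extension constants, unless stated otherwise.

\subsection{Convergence of the multilevel method}

In each bulk domain, let $\Sigma_L$ be the set of nodes on which $\tilde c$ depends. For a general form, take $\tilde c=c$. Define recursively
\[
\Sigma_{l-1}=\{j:(P_l)_{ij}\ne0\text{ for some }i\in\Sigma_l\}.
\]
Call a coordinate of $X$ \emph{active} if it belongs to some $\Sigma_l$ or to $V_\Gamma$. By \eqref{eq:cumul}, the values of $w_l$ on $\Sigma_l$ depend only on active coordinates, and hence so does $c(Fx)$. Put
\[
\bA=D+F^TCF .
\]
Let $X_1$ consist of the inactive coordinates and $X_2$ of the active ones, and write $F=(F_1\ F_2)$. Then $\bA=\diag(D_1,\bA_{22})$, and our preconditioner is
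\begin{equation}\label{eq:B}
B=F_2\bA_{22}^{-1}F_2^T+F_1D_1^{-1}F_1^T .
\end{equation}
It consists of point smoothing on all levels away from the interface, and one correction on the space $\Range F_2$, which is graded towards the interface.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}[(a)]
\item For every semidefinite form $c$ and all $\alpha_\mu>0$, we have $\kappa(BA)\le\kappa_0$.
\item If $c$ is $s$-dimensional with $s\le d-1$, then $B$ can be set up and applied in $O(N)$ operations. The constant may depend on $m$, but not on the $\alpha_\mu$ or the entries of $\tilde c$.
\end{enumerate}
\end{theorem}

Equality holds in (a) for $c=0$. We prove (a) in a more general form, needed in Section~\ref{sec:cells}. For \emph{any} partition $X=X_1\times X_2$ of the coordinates, define $Bf=Fx$ by
\begin{equation}\label{eq:Bgen}
g=F^Tf,\qquad x_1=D_1^{-1}\big(g_1-\bA_{12}\bA_{22}^{-1}g_2\big),\qquad x_2=\bA_{22}^{-1}\big(g_2-\bA_{21}x_1\big).
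\end{equation}

\begin{lemma}\label{lem:cond}
Suppose that $\min_{x_2}\bA(x_1,x_2)\le(1+\theta)D_1(x_1)$ for all $x_1\in X_1$. Then the operator \eqref{eq:Bgen} satisfies $\kappa(BA)\le(1+\theta)\kappa_0$.
\end{lemma}

\begin{proof}
Let $S(x_1)=\min_{x_2}\bA(x_1,x_2)$ be the Schur complement, and put $\widehat\bA=\bA-\diag(S-D_1,0)$. The Schur complement of $\widehat\bA$ is $D_1$, so \eqref{eq:Bgen} is block elimination for $\widehat\bA x=F^Tf$. Since $D_1\preceq S\preceq(1+\theta)D_1$ and $\diag(D_1,0)\preceq\widehat\bA$, we have
\[
\widehat\bA\preceq\bA\preceq(1+\theta)\widehat\bA .
\]
The term $c(Fx)$ is constant on the set $\{x:Fx=v\}$. Hence, by Lemma~\ref{lem:bpx},
\[
\lambda_-a(v)\le\min_{Fx=v}\bA(x)=\min_{Fx=v}D(x)+c(v)\le\lambda_+a(v).
\]
So $b(v)=\min_{Fx=v}\widehat\bA(x)$ lies between $\lambda_-a(v)/(1+\theta)$ and $\lambda_+a(v)$. For $f\in\Range A$, the system $\widehat\bA x=F^Tf$ is therefore consistent, and
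\[
f^TBf=\max_x\big(2f^TFx-\widehat\bA(x)\big)=\max_v\big(2f^Tv-b(v)\big).
\]
This lies between $f^TA^{-1}f/\lambda_+$ and $(1+\theta)f^TA^{-1}f/\lambda_-$.
\end{proof}

For the partition into inactive and active coordinates, $\bA_{12}=0$ and $\theta=0$. This proves Theorem~\ref{thm:main}(a).

\subsection{Sparse form of the coarse problem}\label{sec:sparse}

The matrix $\bA_{22}$ is not sparse, because coarse basis functions interact through $c$ with many fine ones. We use instead the partial sums $w_l|_{\Sigma_l}$ as unknowns. The change of variables $x_l=w_l-P_lw_{l-1}$ on $\Sigma_l$ is sparse and unit triangular. In these variables $\bA_{22}$ is the minimum over $y$ of
\begin{equation}\label{eq:sparse}
\bK(w,v_\Gamma,y)=\sum_\mu\alpha_\mu\sum_{l\ge0}h_l^{d-2}\sum_{i\in\Sigma^\mu_l}\big(w^\mu_l-P_lw^\mu_{l-1}\big)_i^2+\tilde c(w_L,v_\Gamma,y),
\end{equation}
where the scaling of $D$ is absorbed in $\alpha_\mu$. A solve with $\bA_{22}$ is thus a solve with $\bK$, with zero data for $y$, between two sparse multiplications.

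Give the unknowns on level $l$ the \emph{size} $h_l$, and those of $V_\Gamma$ and $y$ the size $h$. Place the constant of level $-1$ at a corner of $Q$. A node in $\Sigma_{l-1}$ lies within $h_{l-1}$ of a node in $\Sigma_l$. So every node in $\Sigma_l$ lies within $2h_l$ of $\Sigma_L$. After enlarging $\Lambda$, by a factor that may depend on $m$, the positions $z_i$ and sizes $\delta_i$ satisfy
\begin{equation}\label{eq:geom}
\begin{gathered}
\dist(z_i,Z)\le\Lambda\delta_i,\qquad\qquad \bK_{ij}\ne0\ \Longrightarrow\ |z_i-z_j|\le\Lambda\delta_i,\\
\text{any cube of side $\delta$ contains at most $\Lambda$ unknowns of size $\delta$.}
\end{gathered}
\end{equation}

\subsection{Complexity}

\begin{lemma}\label{lem:nd}
Let $\bK$ be a semidefinite matrix whose unknowns have sizes in $\{h,2h,\dots,2^nh\}$ and positions in a cube of side $2^nh$. Assume \eqref{eq:geom} and (C3). In $O((n+1)2^{sn})$ operations one can find an ordering with the following property.
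\begin{itemize}
\item If $s=1$, the Cholesky factor has $O(2^n)$ nonzeros and costs $O(2^n)$ operations.
\item If $s=2$, it has $O((n+1)4^n)$ nonzeros and costs $O(8^n)$ operations.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Separators.} For $0\le k\le n$, put $r_k=2^kh$ and $f_k=\sum_{j=0}^k2^{j(s-1)}$. Let $\mathcal Z_k$ be the set of points of $r_k\mathbb Z^d$ within $r_k/2$ of an unknown of size at most $r_k$. By \eqref{eq:geom} and (C3),
\[
N_k:=|\mathcal Z_k|\lesssim2^{s(n-k)} .
\]
For $\zeta\in\mathcal Z_k$ and $t\in[r_k,2r_k]\cap h\mathbb Z$, let
\[
S(\zeta,t)=\big\{i:\ \delta_i\le r_k,\ \big||z_i-\zeta|-t\big|\le\Lambda\delta_i\big\}.
\]
All its members lie within $(\Lambda+2)r_k$ of $\zeta$. That region holds $O(2^{s(k-j)})$ unknowns of size $r_j$ for $j\le k$. Each of them belongs to $S(\zeta,t)$ for a fraction $O(2^{j-k})$ of the values $t$. By averaging, some $t(\zeta)$ gives $|S(\zeta,t(\zeta))|\lesssim f_k$. For each $i$ the relevant values of $t$ form an interval, so running sums find all $t(\zeta)$ in $O(2^{sn})$ operations for each $k$.

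Let $S_k=\bigcup_{\zeta\in\mathcal Z_k}S(\zeta,t(\zeta))$. Then
\begin{equation}\label{eq:Sk}
|S_k|\lesssim N_kf_k,\qquad\text{and any cube of side $11r_k$ holds $O(f_k)$ members of $S_k$.}
\end{equation}
Since $\Lambda\ge2$, every unknown of size $r_k$ is in $S_k$. Define the \emph{rank} of $i$ as the largest $k$ with $i\in S_k$. An unknown of rank $k$ then has size at most $r_k$. We eliminate in order of increasing rank.

\emph{Fill.} Let $i$ have rank $k$, and let $j$ appear in its column of the factor. We claim that $|z_i-z_j|\le5r_k$. This is clear for $k=n$. For $k<n$, pick $\zeta\in\mathcal Z_{k+1}$ with $|z_i-\zeta|\le r_k$, and let $t=t(\zeta)\in[2r_k,4r_k]$.

The graph of $\bK$ contains a path from $i$ to $j$ whose interior vertices were eliminated before $i$. Each vertex $e\ne j$ of this path has rank at most $k$, so $\delta_e\le r_k$ and $e\notin S(\zeta,t)$. Thus $|z_e-\zeta|<t$ implies $|z_e-\zeta|<t-\Lambda\delta_e$. By \eqref{eq:geom}, the next vertex is then also at distance less than $t$ from $\zeta$. Induction along the path gives $|z_j-\zeta|<4r_k$, which proves the claim.

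\emph{Counting.} Tile $\RR^d$ by cubes $q$ of side $r_k$, and let $q^*$ be the concentric cube of side $11r_k$. Each $q$ holds $O(f_k)$ unknowns of rank $k$. Their columns have length at most $b_q=\sum_{j\ge k}|S_j\cap q^*|$. By \eqref{eq:Sk},
\[
\sum_q|S_j\cap q^*|\lesssim N_jf_j,\qquad\sum_q|S_j\cap q^*|^2\lesssim N_jf_j^2\qquad(j\ge k).
\]
A column of length $b$ costs $O(b^2)$ operations. The Cauchy--Schwarz inequality gives $b_q^2\lesssim\sum_{j\ge k}(j-k+1)^2|S_j\cap q^*|^2$. Hence
\[
\text{nonzeros}\lesssim\sum_{k=0}^nf_k\sum_{j=k}^nN_jf_j,\qquad
\text{work}\lesssim\sum_{k=0}^nf_k\sum_{j=k}^n(j-k+1)^2N_jf_j^2 .
\]
For $s=1$ we have $f_k=k+1$ and $N_j\lesssim2^{n-j}$, so both sums are $O(2^n)$. For $s=2$ we have $f_k<2^{k+1}$ and $N_j\lesssim4^{n-j}$. The first sum is then $O((n+1)4^n)$, and the second is $\lesssim4^n\sum_k2^k(n-k+1)^3\lesssim8^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
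We have $N\eqsim\dim X\eqsim h^{-d}$. Building the $P_l$ and the active sets, and applying $F$, $F^T$ and $D_1^{-1}$, cost $O(N)$. Apply Lemma~\ref{lem:nd} to \eqref{eq:sparse} with $2^nh\eqsim1$. The ordering costs $O(h^{-s}|\log h|)$. For $s=1$, the factorization and each solve cost $O(h^{-1})$. For $s=2$ we have $d=3$; the factorization costs $O(h^{-3})$, and each solve costs $O(h^{-2}|\log h|)$. All of these are $O(N)$.
\end{proof}

\begin{remark}[Dirichlet conditions]\label{rem:dirichlet}
Let $\Theta$ set the values at some boundary nodes to zero. Replace $c(v)$ by $c(\Theta v)+\sum\alpha_\mu h^{d-2}(u^\mu_i)^2$, with the sum over those nodes, and call the new energy $a'$. Then $a'=a$ on $\Range\Theta$, and $a(\Theta v)\lesssim a'(v)$ by the inverse inequality. So $\min_{\Theta v'=v}a'(v')\eqsim a(v)$ on $\Range\Theta$. If $B'$ is the preconditioner for $a'$, then $\Theta B'\Theta^T$ is uniform for the Dirichlet problem. After adding the boundary to $Z$, the new coupling is $(d-1)$-dimensional.
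\end{remark}

\begin{remark}[Codimension zero]\label{rem:codim}
Part (b) for $s=d=2$ would have a drastic consequence. Given an invertible $k\times k$ matrix $G$, put two unknowns $p_{ij},q_{ij}$ at each point of a $k\times k$ grid. With $q_{i0}=0$, let
\[
c=\sum_{i\ge2,\,j}(p_{ij}-p_{i-1,j})^2+\sum_{i,j}(q_{ij}-q_{i,j-1}-G_{ij}p_{ij})^2+\sum_iq_{ik}^2 .
\]
This form is local, and the minimizer of $c-2\sum_ib_iq_{ik}$ has $p_{ij}=(G^{-1}b)_j$. We would obtain an iteration for dense systems with setup cost $O(k^2)$, cost $O(k^2)$ per step, and a rate independent of $G$. We know of no such algorithm.
\end{remark}

\section{Implementation for the model problems}\label{sec:impl}

\subsection{Bidomain model}\label{sec:bidomain}

Here the coupling fills the domain, and we recall for completeness the usual passage to the transmembrane potential; see, e.g., \cite{PS}. Suppose that
\[
a(v)=a_\Omega(u)+a_\Gamma(p)+\gamma\|p-\sigma u\|^2,\qquad a_\Gamma(\sigma u)\le\vartheta\,a_\Omega(u).
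\]
With $w=p-\sigma u$, the triangle inequality gives
\begin{equation}\label{eq:lift}
\frac{a(v)}{2(1+\vartheta)}\le a_\Omega(u)+\big(a_\Gamma(w)+\gamma\|w\|^2\big)\le2(1+\vartheta)\,a(v).
\end{equation}
So two scalar preconditioners suffice, one for diffusion and one for reaction-diffusion. Nodal interpolation between meshes of comparable size satisfies $|\nabla\sigma u|\lesssim\|\nabla u\|_{L^\infty(T)}$ on each element $T$. Hence $\vartheta\lesssim\alpha_i/\alpha_e$ in \eqref{eq:bidomain}. On matching meshes we may exchange the two potentials so that $\vartheta\le1$.

\subsection{EMI model}\label{sec:cells}

For a fixed collection of cells, \eqref{eq:emi} has a $(d-1)$-dimensional coupling with $Z=\bigcup_k\partial\omega_k$. Theorem~\ref{thm:main} then applies for all $\gamma$, all conductivities and every local $\sigma$. The cells may touch and be coupled to each other.

For many cells, $Z$ looks $d$-dimensional above the cell size, and we must remove the coarse levels from the direct solve. Let $\Omega^1=\Omega_e$, and let the other bulk domains be cells $\omega_k$ of diameter at most $H$, where $h\le H\le1$. We use natural boundary conditions and assume the following.
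\begin{enumerate}[(E1)]
\item $c=\sum_kc_k$, where $c_k$ involves only unknowns of $\omega_k$ and $\Omega_e$ and vanishes when they are all equal. Each $c_k$ is $(d-1)$-dimensional, with $Z=\partial\omega_k$ and no auxiliary unknowns.
\item The sets $\Sigma^k$ of extracellular nodes entering $c_k$ are nonempty and at mutual distance at least $H/\Lambda$.
\item The extension constants of $\Omega_e$ and of the cells are uniformly bounded.
\end{enumerate}
For example, (E3) holds for cells that are copies, dilated by $H$, of finitely many Lipschitz shapes with connected boundary, if they lie at distance $\gtrsim H$ from each other and from the outer boundary. One extends into each cell from a collar of width comparable to $H$.

In the extracellular hierarchy, let $l_0\ge0$ be the first level with $h_{l_0}\le\max\{h,H/(5\Lambda)\}$. Then $h_{l_0}\eqsim H$. Let $X_2$ consist of the active coordinates of the cells and the active extracellular coordinates on the levels $l\ge l_0$. Let $X_1$ consist of the rest.

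\begin{theorem}\label{thm:cells}
Under (E1)--(E3), the preconditioner \eqref{eq:Bgen} satisfies $\kappa(BA)\lesssim1$ and can be set up and applied in $O(N)$ operations. The constants do not depend on $h$, $H$, the number of cells, the conductivities or the entries of the $c_k$.
\end{theorem}

\begin{proof}
Let $\Sigma^k_l$ be the active extracellular nodes of level $l$ generated by $\Sigma^k$. They lie within $2h_l$ of $\Sigma^k$. By (E2) and the choice of $l_0$, for each $l\ge l_0$ these sets are pairwise disjoint.

We bound $\theta$ in Lemma~\ref{lem:cond}. Given $x_1$, let $w=w_{l_0-1}$ be the extracellular partial sum, a function on the cube $Q$. It depends only on $x_1$, and $\alpha_e|w|^2_{H^1(Q)}\lesssim D_1(x_1)$ by \eqref{eq:cube}. Pick a point $\xi_k\in\Sigma^k$ for each $k$, and define $x_2$ as follows. On $\Sigma^k_{l_0}$, put
\[
(x_{l_0})_j=w(\xi_k)-w(z_j).
\]
Set the level $-1$ coordinate of $\omega_k$ equal to $w(\xi_k)$, and set all other entries of $x_2$ to zero.

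Then $w_{l_0}=w(\xi_k)$ on $\Sigma^k_{l_0}$. Since the rows of $P_l$ sum to one, $w_l=w(\xi_k)$ on $\Sigma_l^k$ for all $l\ge l_0$. The active values in $\omega_k$ also equal $w(\xi_k)$. Hence $c(Fx)=0$ by (E1).

Each $\Sigma^k_{l_0}$ has $O(1)$ nodes, all within $O(H)$ of $\xi_k$. The function $w$ is piecewise linear on a grid of spacing comparable to $H$. So, for suitable cubes $Q_k$ of side $O(H)$ centered at $\xi_k$,
\[
D_2(x_2)\lesssim\alpha_eH^{d-2}\sum_k\sum_{j\in\Sigma^k_{l_0}}\big(w(\xi_k)-w(z_j)\big)^2\lesssim\alpha_e\sum_k|w|^2_{H^1(Q_k\cap Q)}\lesssim D_1(x_1),
\]
because the $Q_k$ have bounded overlap by (E2). Thus $\bA(x_1,x_2)\lesssim D_1(x_1)$, and $\theta\lesssim1$.

By disjointness, $\bA_{22}$ has one diagonal block per cell. Each block has the sparse form of Section~\ref{sec:sparse}, with the extracellular partial sum $w_{l_0-1}$ set to zero. Lemma~\ref{lem:nd} applies with $2^nh\eqsim H$ and gives the cost $O((H/h)^d)$ per cell. There are $O(H^{-d})$ cells by (E2), and $\dim X\lesssim h^{-d}$. Products with $\bA_{12}=F_1^TCF_2$ and its transpose also cost $O(N)$.
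\end{proof}

\subsection{Reduced 3D-1D EMI model}

Let $\Gamma$ be a fixed finite union of embedded $C^2$ arcs. Choose $\rho_0>0$ such that tubular coordinates about each arc are bi-Lipschitz up to radius $\rho_0$. Let $\rho$ be a Lipschitz function on each arc with $0\le\rho\le\rho_0$, such that the circles lie in $\overline\Omega$. Let $\Gamma$ have a quasi-uniform mesh of size comparable to $h$, unrelated to the bulk mesh, with a bounded number of quadrature points per element. When $\rho\gg h$, the average $\Pi_\rho$ is not local. The auxiliary unknowns in (C1) remove this difficulty.

\begin{proposition}\label{prop:3d1d}
The sum $c$ of the last two terms in \eqref{eq:3d1d} is $2$-dimensional, with $\Lambda$ depending only on $\Gamma$, $\rho_0$, the Lipschitz constant of $\rho$, the mesh regularity and the number of quadrature points per element. Hence $\kappa(BA)\le\kappa_0$ at cost $O(N)$, uniformly in $h$, $\rho$, $\alpha_e$, $\beta$ and $\gamma$.
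\end{proposition}

\begin{proof}
It suffices to treat one arc, with arclength $\tau$. Let $Z_\tau$ be the circle at $\tau$ together with one of its radii, whose direction is Lipschitz in $\tau$. Put $Z=\bigcup_\tau Z_\tau$. A cube of side $r$ meets $Z_\tau$ only for $\tau$ in an interval of length $O(r)$. The Hausdorff distance from $Z_\tau$ to $Z_{\tau'}$ is $O(|\tau-\tau'|)$. The part of one $Z_\tau$ in a cube of side $O(r)$ is covered by $O(r/\delta)$ cubes of side $\delta$. Taking a $\delta$-net of the interval proves (C3) with $s=2$.

Fix a quadrature point $\xi$. Choose points $z_1=\xi,z_2,\dots,z_T$, spaced comparably to $h$, that run out along the radius and then once around the circle. Take $T=1$ if $\rho\le h$. Cutting the circle into short arcs, we can write
\[
p(\xi)-\Pi_\rho u(\xi)=\sum_{t=1}^T\ell_t(v),
\]
where the linear functional $\ell_t$ involves only unknowns within $O(h)$ of $z_t$ and may be zero. Place auxiliary unknowns $y_1,\dots,y_{T-1}$ at the corresponding points, and put $y_0=y_T=0$. Then
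\[
\big(p(\xi)-\Pi_\rho u(\xi)\big)^2=\min_y\ T\sum_{t=1}^T\big(y_t-y_{t-1}-\ell_t(v)\big)^2 .
\]
Indeed, the $T$ expressions in parentheses are arbitrary except that their sum is $-\sum_t\ell_t(v)$, and the minimum is attained when they are equal. Multiplying by $\gamma m_\xi$, summing over $\xi$ and adding the local term $\int_\Gamma\beta|p'|^2$ gives (C1). A cube of side $h$ meets $O(1)$ of these chains, each in $O(1)$ points, which gives (C2).
\end{proof}

\section{Conclusions}\label{sec:concl}

For a single penalty, robustness of additive subspace correction is equivalent, with the same constant, to the existence of one linear splitting that is stable in both forms. Nodal patches with nearest-node aggregation can fail this test on staggered meshes. A coarse space graded towards the interface removes the need for any compatibility between the coupling and the meshes. The resulting multilevel method converges as fast as BPX for the uncoupled problem, and it has linear cost.

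The method uses node coordinates and a sparse direct solve, so it is not purely algebraic. We have not studied rounding errors or carried out numerical experiments. The condition number bound holds for every semidefinite coupling, but linear cost is proved only in the cases above. It remains open for an unbounded number of touching cells, for general networks of unbounded density, and for the bidomain model on non-matching meshes with unbounded contrast. Remark~\ref{rem:codim} indicates that such extensions will have to use more about the coupling than its locality.

\appendix
\section{Auxiliary grids and unstructured meshes}\label{app}

We use the multilevel norm equivalence \cite{Oswald,BY}. On the unit cube with nested uniform triangulations, it states that $\|w\|_{H^1}^2\eqsim\min\sum_kh_k^{-2}\|x_k\|^2_{L^2}$. The minimum is over all splittings $w=\sum_{k=0}^lx_k$ with $x_k\in W_k$, and the constants do not depend on $l$. The Poincar\'e inequality and scaling give, for $w\in W_l$ and $l<L$,
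\begin{equation}\label{eq:cube}
|w|^2_{H^1(Q)}\eqsim\min\Big\{\sum_{k=0}^lh_k^{d-2}|x_k|^2:\ w=x_{-1}+\sum_{k=0}^lx_k,\ x_k\in W_k\Big\}.
\end{equation}
The passage to an unstructured mesh follows the auxiliary space argument of \cite{Xu96}.

\begin{proof}[Proof of Lemma~\ref{lem:bpx}]
It suffices to treat one domain with $\alpha=1$. Let $w\in W_{L-1}$, and let $T$ be an element of the mesh of $\Omega$. On $T$,
\[
|\nabla P_Lw|+h^{-1}|w-P_Lw|\lesssim\|\nabla w\|_{L^\infty(T)} .
\]
Moreover, $h^d\|\nabla w\|^2_{L^\infty(T)}\lesssim\sum_{T'}|w|^2_{H^1(T')}$, where $T'$ runs over the $O(1)$ auxiliary simplices that meet $T$. Summing over $T$ gives
\begin{equation}\label{eq:interp}
|P_Lw|_{H^1(\Omega)}+h^{-1}\|w-P_Lw\|_{L^2(\Omega)}\lesssim|w|_{H^1(Q)} .
\end{equation}

If $u=Fx=P_Lw_{L-1}+x_L$, then \eqref{eq:interp}, the inverse inequality and \eqref{eq:cube} give $|u|^2_{H^1(\Omega)}\lesssim D(x)$.

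Conversely, given $u\in U$, let $w\in W_{L-1}$ be the Scott--Zhang interpolant of its extension $\tilde u$. Then
\[
|w|_{H^1(Q)}+h^{-1}\|\tilde u-w\|_{L^2(Q)}\lesssim|u|_{H^1(\Omega)} .
\]
Split $w$ optimally in \eqref{eq:cube}, and put $x_L=u-P_Lw$. By \eqref{eq:interp},
\[
h^{d-2}|x_L|^2\eqsim h^{-2}\|u-P_Lw\|_{L^2(\Omega)}^2\lesssim|u|_{H^1(\Omega)}^2 .
\]
Thus $Fx=u$ and $D(x)\lesssim|u|^2_{H^1(\Omega)}$.
\end{proof}

\end{document}
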